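\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}

\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\RES}{\mathbf{Res}}
\DeclareMathOperator{\IND}{\mathbf{Ind}}
\newcommand{\ST}{\mathbf{St}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\sHom}{R\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ls}[2]{{}^{#1}{#2}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bD}{\mathbf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
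\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\ug}{{\underline{\fg}}}
\newcommand{\uh}{{\underline{\fh}}}
\newcommand{\ul}{{\underline{\fl}}}
\newcommand{\um}{{\underline{\fm}}}
\newcommand{\up}{{\underline{\fp}}}
\newcommand{\uq}{{\underline{\fq}}}
\newcommand{\uz}{{\underline{\fz}}}

\title[A short proof of the derived decomposition]{A Short Proof of the Derived Decomposition for Equivariant $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gunningham's theorem that the equivariant derived category of $D$-modules on a reductive Lie algebra is a direct sum of blocks indexed by cuspidal data. We write down finitely many coherent objects, and check that they generate and that objects attached to different data are orthogonal. Neither the decomposition of the abelian category nor the classification of cuspidal local systems is used. The latter is replaced by a uniform vanishing theorem for $\Ext$ groups, which also proves that cuspidal local systems are clean. We then recover the monadic description of the blocks.
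\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Let $G$ be a connected complex reductive group. We study the unbounded derived category $\bD(\ug)$ of all $D$-modules on the adjoint quotient stack $\ug=\fg/G$, regarded as a stable $\infty$-category.

A parabolic subgroup $P$ with Levi factor $L$ gives induction and restriction functors $\IND^G_{P,L}$ and $\RES^G_{P,L}$. An object is \emph{cuspidal} if it is killed by restriction along every proper parabolic subgroup. A \emph{cuspidal datum} $(L,\cE)$ is a Levi subgroup $L$ with an irreducible equivariant local system $\cE$ on a nilpotent $L$-orbit, such that $\IC(\cE)$ is cuspidal. There are finitely many up to conjugacy. Write $\fl=\fz(\fl)\times[\fl,\fl]$ and put
\[
\fK_{L,\cE}=\fD_{\fz(\fl)}\boxtimes\IC(\cE)\in\bD(\ul),
\qquad
\fH_{P,L,\cE}=\IND^G_{P,L}(\fK_{L,\cE})\in\bD(\ug),
\]
where $\fD_{\fz(\fl)}$ is the free $D$-module of rank one on the center. Let $\bD(\ug)_{(L,\cE)}$ be the subcategory generated under shifts and colimits by the $\fH_{P,L,\cE}$, as $P$ runs over the parabolic subgroups with Levi factor $L$. It depends only on the conjugacy class of $(L,\cE)$. These subcategories are the blocks defined in \cite{Gu2} (see Proposition \ref{prop:same}), and our purpose is to reprove the main theorem of that paper.

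\begin{maintheorem}[Gunningham]\label{thm:decomp}
The subcategories $\bD(\ug)_{(L,\cE)}$, one for each conjugacy class of cuspidal data, are nonzero and pairwise orthogonal, and
\[
\bD(\ug)\simeq\bigoplus_{(L,\cE)}\bD(\ug)_{(L,\cE)}.
\]
\end{maintheorem}

The objects $\fH_{P,L,\cE}$ are coherent. Because $G$ is connected, this lets us check orthogonality on these objects alone. That they generate follows from the Jordan decomposition. The Mackey filtration reduces their orthogonality to the case of two cuspidal local systems for the same group, and this case is settled by the following result.

\begin{maintheorem}\label{thm:ext}
Suppose that $G$ is semisimple. Let $A$ and $B$ be $G$-equivariant perverse sheaves on $\fg$, with $B$ cuspidal. Then $\Ext^i_{\ug}(A,B)=0$ for all $i\neq0$.
\end{maintheorem}

The proof has two steps. Localization to the fixed points of a torus shows that $\Ext^\ast_{\ug}(A,B)$ is finite dimensional. Forgetting the equivariance then raises its top degree by $\dim G$, whereas nonequivariant $\Ext$ groups vanish above degree $\dim\fg$. So the top degree is zero.

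The description of the blocks in \cite{Gu2} follows with little extra work. Put $W_{G,L}=N_G(L)/L$ and $\uz(\fl)=\fz(\fl)/Z^\circ(L)$.

\begin{maintheorem}[Gunningham]\label{thm:monad}
Fix a cuspidal datum $(L,\cE)$ and any parabolic subgroup $P$ with Levi factor $L$.
\begin{enumerate}
\item The functor $\RES^G_{P,L}$ identifies $\bD(\ug)_{(L,\cE)}$ with the category of modules for a monad $\ST$ on $\bD(\uz(\fl))$.
\item The functor $\ST$ is filtered by the set $W_{G,L}$, with the Bruhat order determined by $P$, and the associated graded functor is $\bigoplus_{w\in W_{G,L}}w_\ast$.
\end{enumerate}
\end{maintheorem}

Gunningham also shows, by a separate computation in rank one, that this filtration need not split. We do not revisit that computation.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} compares equivariant and nonequivariant $\Ext$ groups and gives a criterion for an orthogonal decomposition.
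\item Section \ref{sec:mackey} treats induction and restriction, including a proof of the Mackey filtration.
\item Section \ref{sec:decomp} contains the proofs of Theorems \ref{thm:ext} and \ref{thm:decomp}.
\item Section \ref{sec:monad} proves Theorem \ref{thm:monad} and matches our blocks with Gunningham's.
\end{itemize}

\subsection{Related work}
Cuspidal data come from Lusztig's generalized Springer correspondence \cite{Lu1}. Rider and Russell \cite{RR}, following \cite{Lu2}, decomposed the equivariant derived category of the nilpotent cone. Gunningham treated the abelian category of equivariant $D$-modules on $\fg$ in \cite{Gu1}, and the derived category in \cite{Gu2}.

The proof of Theorem \ref{thm:decomp} in \cite{Gu2} builds a recollement from the Barr--Beck--Lurie theorem and splits it using the structure of the abelian category. It thus rests on \cite{Gu1}, including the $t$-exactness of induction and restriction for arbitrary $D$-modules (see also \cite{BYD}) and their independence of the parabolic on the heart. It also uses the cleanness of cuspidal local systems. In \cite{Lu2,RR} cleanness is deduced from the fact that distinct cuspidal local systems have distinct central characters, which is read off from the case-by-case classification. The lack of an independent argument is pointed out in \cite[Section 4.3]{Gu2}.

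Our proof of Theorem \ref{thm:decomp} uses none of these results. Apart from general facts about $D$-modules and the decomposition theorem, it needs only two basic properties of induction and restriction on the nilpotent cone, stated in Section \ref{sec:nilp}.

Several steps are adapted from earlier work, and are proved here for completeness. The Mackey filtration and its combination with Verdier duality are as in \cite[Propositions 1.6 and 4.17]{Gu1}, and go back to \cite{Lu2}. The computation of restriction over the regular locus is the one used to bound the support of cuspidal objects in \cite{Mi,Gu1}. Cleanness is deduced from orthogonality in \cite[Proposition 4.2]{RR}. When $L$ is a torus, $\fH_{P,L,\cE}$ is a universal form of the Harish-Chandra system; compare \cite{HK,Gi}. The localization technique is classical; see \cite{GKM}.

What we believe to be new is the direct passage from these generators to the unbounded category, and the proof of Theorem \ref{thm:ext}. The usual implication runs the other way, from cleanness to the projectivity of cuspidal sheaves, as in \cite{AHJR2}. A different reason to expect Theorem \ref{thm:ext} is the link between Deligne--Lusztig duality and Serre functors studied by Yom Din \cite{YD}.

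\subsection{Example: $SL_2$}
For $G=SL_2$, the map $\fg\to\ug$ is up to homotopy a $3$-sphere bundle, with Euler class $c_2\in H^4(BG)$. Its Gysin sequence contains
\[
\Ext^{i+3}_{\fg}(A,B)\longrightarrow\Ext^i_{\ug}(A,B)\xrightarrow{\ c_2\ }\Ext^{i+4}_{\ug}(A,B).
\]
For $i>0$ the first term is zero, since $\fg$ is affine of dimension $3$. So $c_2$ acts injectively in positive degrees. If $B$ is cuspidal, localization shows that $c_2$ also acts nilpotently, and Theorem \ref{thm:ext} follows. By contrast, if $A=B$ is the skyscraper at the origin, then $\Ext^\ast_{\ug}(A,B)=\C[c_2]$.

\subsection{Notation and conventions}
\begin{itemize}
\item For an affine algebraic group $H$ with Lie algebra $\fh$, we put $\uh=\fh/H$. A left superscript denotes conjugation.
\item $P=LU$ and $Q=MV$ are parabolic subgroups with chosen Levi decompositions. We write $L'$ for the derived group of $L$, $Z^\circ(L)$ for its connected center, and $\cN_L\subseteq\fl'$ for its nilpotent cone. Thus $\ul=\fz(\fl)\times\fl'/L$.
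\item Perverse sheaves have complex coefficients and are identified with regular holonomic $D$-modules. An object on $\cN_L$ is viewed on $\fl'$ or on $\fl$ as the context requires.
\item We write $A^\perp$ for the subcategory of objects $B$ with $\RHom(A,B)=0$. The word \emph{generate} always refers to shifts and colimits. A set of objects generates a presentable stable category if and only if its right orthogonal is zero.
\item Our definition of a cuspidal local system is the one in \cite{Gu2,RR}. For its agreement with that of \cite{Lu1}, see \cite[Section 2.2]{AHJR1}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
This section concerns arbitrary quotient stacks.

\subsection{$D$-modules on stacks}\label{sec:formalism}
We use the following standard formalism; see \cite{DG,HTT}.

The category $\bD(Y/H)$ is defined by descent along $Y\to Y/H$, and $\bD$ takes products of quotient stacks to tensor products. We push forward only along \emph{safe} morphisms $f$, meaning that the stabilizers in the fibers have unipotent identity component. For these, $f_\ast$ is continuous (it preserves colimits) and satisfies base change with $!$-pullback and the projection formula.

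An object is \emph{coherent} if its underlying complex on $Y$ is bounded with coherent cohomology. That complex is then compact in $\bD(Y)$, though the object need not be compact in $\bD(Y/H)$. Verdier duality $\D$ is an anti-equivalence on coherent objects. Proper pushforward, and $f^!$ for $f$ smooth of relative dimension zero, preserve coherence and commute with $\D$.

For a point $e:pt\to Y/H$, the continuous functor $e^!:\bD(Y/H)\to\Vect$ has a left adjoint $e_!$. The object $e_!\C=\D e_\ast\C$ is a bounded regular holonomic complex supported on the closure of the orbit of $e$.

\subsection{Forgetting the equivariance}
Let $H$ be a \emph{connected} affine algebraic group acting on a smooth variety $Y$. For $A,B\in\bD(Y/H)$, we write $\RHom_Y(A,B)$ for the morphisms between the underlying complexes.

\begin{lemma}\label{lem:forget}
Let $A,B\in\bD(Y/H)$.
\begin{enumerate}
\item There is a spectral sequence, with finitely many nonzero rows,
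\[
E_2^{p,q}=\Ext^p_{Y/H}(A,B)\otimes H^q(H)\ \Longrightarrow\ \Ext_Y^{p+q}(A,B).
\]
\item $\RHom_{Y/H}(A,B)=0$ if and only if $\RHom_Y(A,B)=0$.
\item If $A$ is coherent, then $A^\perp$ is closed under colimits.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi:Y\to Y/H$ be the quotient map, so that $\RHom_Y(A,B)=\RHom_{Y/H}(A,\pi_\ast\pi^\ast B)$. The direct image of the constant sheaf under $pt\to BH$ has constant cohomology sheaves $H^q(H)$, as $H$ is connected. By base change and the projection formula, its truncations give a finite filtration of $\pi_\ast\pi^\ast B$ with graded pieces $B\otimes H^q(H)[-q]$. This proves (1) and the forward implication in (2).

By descent, $\RHom_{Y/H}(A,B)$ is the totalization of a cosimplicial complex with terms
\[
\RHom_{H^n\times Y}(A,B)\simeq H^\ast(H^n)\otimes\RHom_Y(A,B).
\]
This gives the other implication. Part (3) follows from (2), since $A$ is compact in $\bD(Y)$ and the forgetful functor is continuous.
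\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\cS_1,\dots,\cS_n$ be sets of coherent objects which together generate $\bD(Y/H)$. Suppose that $\RHom(A,B)=0$ whenever $A\in\cS_i$, $B\in\cS_j$ and $i\neq j$. Then $\bD(Y/H)$ is the orthogonal direct sum of the subcategories $\bD_i$ generated by the $\cS_i$.
\end{lemma}
\begin{proof}
Let $i\neq j$. By Lemma \ref{lem:forget}(3), $\bD_j\subseteq A^\perp$ for every $A\in\cS_i$. Left orthogonals are always closed under colimits, so $\RHom(\bD_i,\bD_j)=0$. Hence the sum functor $\bigoplus_i\bD_i\to\bD(Y/H)$ is fully faithful. It is continuous and its image contains a set of generators, so it is an equivalence.
\end{proof}

\section{Mackey Theory}\label{sec:mackey}
Here we assemble the facts about induction and restriction that the proof requires.

\subsection{Parabolic induction and restriction}\label{sec:indres}
The construction $H\mapsto\uh$ has two elementary properties.
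\begin{enumerate}
\item[(a)] It takes a fiber product of groups along a surjection to a fiber product of stacks.
\item[(b)] It takes a surjection with unipotent kernel to a morphism $f$ which is an affine space bundle followed by a unipotent gerbe. This $f$ is safe and smooth of relative dimension zero, and $f_\ast f^!\simeq\id$.
\end{enumerate}
The correspondence $\ug\xleftarrow{r}\up\xrightarrow{s}\ul$ defines continuous functors
\[
\IND^G_{P,L}=r_\ast s^!,\qquad \RES^G_{P,L}=s_\ast r^!.
\]
The map $r$ is proper and $s$ is as in (b). Therefore induction is left adjoint to restriction, preserves coherence, and commutes with $\D$. By (a) and base change, both functors are transitive for nested parabolic subgroups.

The center $\fz(\fg)$ splits off as a direct factor of the whole correspondence, so both functors commute with $N\boxtimes-$ for $N\in\bD(\fz(\fg))$. Applying this to $L$, we see that $\fK_{L,\cE}$ is cuspidal. Finally, the complex underlying $\RES^G_{P,L}B$ is a shift of $\sigma_\ast\rho^!B$, where $\fg\xleftarrow{\rho}\fp\xrightarrow{\sigma}\fl$ are the linear maps. In particular $\IC(\cE)$ is also cuspidal for the group $L'$.

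\subsection{The Mackey filtration}
Represent each double coset in $Q\backslash G/P$ by an element $g$ such that $M$ and $\ls gL$ have a maximal torus in common.

\begin{proposition}\label{prop:mackey}
Suppose that $\dim M\leq\dim L$, and let $K\in\bD(\ul)$ be cuspidal. Then $\RES^G_{Q,M}\IND^G_{P,L}K$ has a filtration, natural in $K$, indexed by $Q\backslash G/P$ with its closure order. The piece attached to $g$ is $g_\ast K$ if $\ls gL=M$, and is zero otherwise.
\end{proposition}
\begin{proof}
By base change, the composite functor is pull-push along the Steinberg stack $\uq\times_{\ug}\up$. This stack maps to $Q\backslash G/P$, and the stratum over $QgP$ is the adjoint quotient of the group $Q\cap\ls gP$. The open-closed triangles give a filtration whose pieces are the pull-push functors along the strata.

To compute one piece, conjugate $(P,L,K)$ so that $g=1$. Comparing root subgroups shows that
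\[
Q\cap P\longrightarrow(M\cap P)\times_{M\cap L}(Q\cap L)
\]
is surjective with kernel $U\cap V$. By (b), we may replace $Q\cap P$ by this fiber product. By (a) and base change, the piece is then
\[
\IND^M_{M\cap P,\,M\cap L}\RES^L_{Q\cap L,\,M\cap L}K.
\]
Since $K$ is cuspidal, this vanishes unless $M\cap L=L$. In that case $L=M$ by the hypothesis on dimensions, and the piece is $K$.
\end{proof}

\subsection{The nilpotent cone}\label{sec:nilp}
We quote two facts. They rest on dimension estimates and Braden's hyperbolic localization theorem, and involve no classification.
\begin{enumerate}
\item[(N1)] $\IND^G_{P,L}$ and $\RES^G_{P,L}$ restrict to exact functors between the categories of equivariant perverse sheaves on $\cN_L$ and $\cN_G$ \cite[Section 2.1]{AHJR1}.
\item[(N2)] If $\IC(\cE)$ is cuspidal, then so is $\D\IC(\cE)=\IC(\cE^\vee)$ \cite[Remark 2.3(1)]{AHJR1}.
\end{enumerate}
We use (N1) only through the following familiar consequence.

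\begin{lemma}\label{lem:summand}
Every simple equivariant perverse sheaf $S$ on $\cN_G$ is a direct summand of $\IND^G_{P,L}\IC(\cE)$ for some cuspidal datum $(L,\cE)$ and some $P$.
\end{lemma}
\begin{proof}
Choose $P$ minimal with $\RES^G_{P,L}S\neq0$. This perverse sheaf is cuspidal by transitivity. By exactness, so is any simple subobject $\IC(\cE)$. Adjunction gives a nonzero map $\IND^G_{P,L}\IC(\cE)\to S$. Its source is perverse by (N1) and semisimple by the decomposition theorem \cite{BBD}, so the map splits.
\end{proof}

\section{Generalized Springer Decomposition}\label{sec:decomp}
We first prove Theorem \ref{thm:ext}, and then verify the two hypotheses of Lemma \ref{lem:criterion}.

\subsection{Proof of Theorem \ref{thm:ext}}
Let $G$, $A$ and $B$ be as in the theorem.

\smallskip
\emph{Step 1: $\Ext^\ast_{\ug}(A,B)$ is finite dimensional.}
Let $T$ be a maximal torus. By the splitting principle, $\Ext^\ast_{\ug}(A,B)$ is a direct summand of $\Ext^\ast_{\fg/T}(A,B)$. The latter is a finitely generated module over $H^\ast(BT)=\C[\ft]$, by the Leray spectral sequence of $\fg/T\to BT$ and the finite dimensionality of $\Ext^\ast_\fg(A,B)$. It therefore suffices to show that its localization at each nonzero point $\xi\in\ft$ vanishes.

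The centralizer $\fl$ of $\xi$ is a Levi subalgebra, and it is proper because $\fg$ is semisimple. Choose a parabolic subalgebra $\fp$ with Levi factor $\fl$. Let $Y$ be either $\fg$ or $\fp$, and let $k:\fl\hookrightarrow Y$ be the inclusion. For every constructible complex $F$ on $Y/T$, we have the localization isomorphism
\begin{equation}\label{eq:loc}
H^\ast_T(\fl,k^!F)_\xi\xrightarrow{\ \sim\ }H^\ast_T(Y,F)_\xi.
\end{equation}
Indeed, $Y\smallsetminus\fl$ is covered by the open sets on which a root coordinate $x_\alpha$ with $\alpha(\xi)\neq0$ is invertible. There $x_\alpha$ trivializes the line bundle with Chern class $\alpha$, so $\alpha$ kills the equivariant cohomology of $F$ on every $T$-stable open subset. By Mayer--Vietoris, $H^\ast_T(Y\smallsetminus\fl,F)_\xi=0$.

Let $i:\fl\hookrightarrow\fg$ be the inclusion, and let $\rho$ and $\sigma$ be as in Section \ref{sec:indres}. Consider the complexes $\sHom(A,B)$ on $\fg$ and $\sHom(\sigma^\ast i^\ast A,\rho^!B)$ on $\fp$. They have the same $!$-restriction to $\fl$, namely $\sHom(i^\ast A,i^!B)$. Two applications of \eqref{eq:loc}, followed by adjunction, give
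\[
\Ext^\ast_{\fg/T}(A,B)_\xi
\cong\Ext^\ast_{\fp/T}(\sigma^\ast i^\ast A,\rho^!B)_\xi
\cong\Ext^\ast_{\fl/T}(i^\ast A,\sigma_\ast\rho^!B)_\xi.
\]
Since $B$ is cuspidal, $\sigma_\ast\rho^!B=0$.

\smallskip
\emph{Step 2: the top degree is zero.}
We may assume that $\Ext^\ast_{\ug}(A,B)\neq0$. By Step 1 it has a highest nonzero degree $m$. Put $d=\dim G$. The group $G$ is homotopy equivalent to a compact connected Lie group of real dimension $d$, so the highest nonzero degree of $H^\ast(G)$ is $d$. In the spectral sequence of Lemma \ref{lem:forget}(1), the corner term $E_2^{m,d}$ is thus nonzero, and all differentials into or out of it vanish. Hence
\[
\Ext^{m+d}_\fg(A,B)\neq0.
\]
This is an $\Ext$ group between modules over the Weyl algebra $\fD_\fg$, which has global dimension $\dim\fg=d$ \cite[Section 2.6]{HTT}. So $m\leq0$. There are no negative $\Ext$ groups between perverse sheaves, and the theorem follows. \qed

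\subsection{Orthogonality}

\begin{lemma}\label{lem:samelevi}
If $(L,\cE)$ and $(L,\cF)$ are cuspidal data with $\IC(\cE)\not\cong\IC(\cF)$, then
\[
\RHom_{\ul}(\fK_{L,\cF},\fK_{L,\cE})=0.
\]
\end{lemma}
\begin{proof}
As $L$ is connected, $\IC(\cE)$ and $\IC(\cF)$ remain simple and nonisomorphic when equivariance is forgotten. Theorem \ref{thm:ext} for $L'$ gives $\RHom_{\fl'/L'}(\IC(\cF),\IC(\cE))=0$. By Lemma \ref{lem:forget}(2) for $L'$,
\[
\RHom_\fl(\fK_{L,\cF},\fK_{L,\cE})\simeq\fD_{\fz(\fl)}\otimes\RHom_{\fl'}(\IC(\cF),\IC(\cE))=0.
\]
Now apply Lemma \ref{lem:forget}(2) for $L$.
\end{proof}

\begin{proposition}\label{prop:orth}
If the cuspidal data $(M,\cF)$ and $(L,\cE)$ are not conjugate, then
\[
\RHom_{\ug}(\fH_{Q,M,\cF},\fH_{P,L,\cE})=0.
\]
\end{proposition}
\begin{proof}
The Verdier dual of $\fH_{P,L,\cE}$ is a shift of $\fH_{P,L,\cE^\vee}$. By (N2), duality lets us exchange the two arguments, so we may assume $\dim M\leq\dim L$. The complex in question is
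\[
\RHom_{\um}\big(\fK_{M,\cF},\ \RES^G_{Q,M}\IND^G_{P,L}\fK_{L,\cE}\big).
\]
By Proposition \ref{prop:mackey}, it is a finite iterated extension of complexes $\RHom_{\um}(\fK_{M,\cF},\fK_{M,\ls g\cE})$ with $\ls gL=M$. These vanish by Lemma \ref{lem:samelevi}.
\end{proof}

\subsection{Generation}

\begin{proposition}\label{prop:gen}
The objects $\fH_{P,L,\cE}$ generate $\bD(\ug)$.
\end{proposition}
\begin{proof}
Let $X$ be right orthogonal to all of them. We must show that $X=0$. Since $\fD_{\fz(\fl)}$ generates $\bD(\fz(\fl))$, we have
\begin{equation}\label{eq:allN}
\RHom_{\ug}\big(\IND^G_{P,L}(N\boxtimes\IC(\cE)),X\big)=0
\end{equation}
for all $(P,L,\cE)$ and all $N\in\bD(\fz(\fl))$. Fix a parabolic subgroup $Q=MV$ and an element $e\in\cN_M$.

\smallskip
\emph{Step 1: the $!$-restriction of $\RES^G_{Q,M}X$ to $\fz(\fm)+e$ is zero.}
Let $S$ be a simple equivariant perverse sheaf on $\cN_M$. By Lemma \ref{lem:summand} for $M$, the object $\fD_{\fz(\fm)}\boxtimes S$ is a summand of the induction to $M$ of some $N\boxtimes\IC(\cE)$. Here $N$ is the direct image of $\fD_{\fz(\fm)}$ under $\fz(\fm)\hookrightarrow\fz(\fl)$. Transitivity, adjunction and \eqref{eq:allN} give
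\[
\RHom_{\um}(\fD_{\fz(\fm)}\boxtimes S,\ \RES^G_{Q,M}X)=0.
\]
Taking cones, we obtain the same for every bounded constructible complex $S$ on $\cN_M/M$. Take $S=e_!\C$, where $e:pt\to\fm'/M$. Tensoring the adjunction $(e_!,e^!)$ with $\bD(\fz(\fm))$ identifies the left side with the complex of global sections of $(\id\times e)^!\RES^G_{Q,M}X$. As $\fz(\fm)$ is affine, this proves the claim.

\smallskip
\emph{Step 2: passage from $\RES^G_{Q,M}X$ to $X$.}
Let $\fm^\circ\subseteq\fm$ be the open set of $y$ such that $\mathrm{ad}(y)$ is invertible on $\fv$. The map
\[
V\times\fm^\circ\longrightarrow\fm^\circ+\fv,\qquad(v,y)\longmapsto\ls vy,
\]
is an isomorphism, as one sees by solving for $v$ step by step along the lower central series of $V$. So $s:\uq\to\um$ is an isomorphism over $\fm^\circ/M$, with inverse induced by $M\subseteq Q$. Consequently $\RES^G_{Q,M}X$ agrees on $\fm^\circ$ with the $!$-restriction of $X$.

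Let $\fz(\fm)^\reg$ be the set of $z\in\fz(\fm)$ whose centralizer in $\fg$ is $\fm$. Then $\fz(\fm)^\reg+e\subseteq\fm^\circ$. By Step 1 and equivariance, $X$ has zero $!$-pullback along
\begin{equation}\label{eq:cover}
G\times\fz(\fm)^\reg\longrightarrow\fg,\qquad(g,z)\longmapsto\ls g{(z+e)}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Let $(M,e)$ run through representatives of the finitely many conjugacy classes of such pairs. By the Jordan decomposition, the maps \eqref{eq:cover} are jointly surjective. By generic smoothness and noetherian induction, $\fg$ has a finite stratification such that, over each stratum, one of these maps has sections \'etale locally. So the $!$-restriction of $X$ to every stratum vanishes, and $X=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decomp}}
Group the coherent objects $\fH_{P,L,\cE}$ according to the conjugacy class of $(L,\cE)$. Propositions \ref{prop:orth} and \ref{prop:gen} are the hypotheses of Lemma \ref{lem:criterion}, which gives the decomposition. By Proposition \ref{prop:mackey}, $\RES^G_{P,L}\fH_{P,L,\cE}$ is an iterated extension of modules in a single cohomological degree, one of which is $\fK_{L,\cE}$. Hence every block is nonzero. \qed

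\subsection{Cleanness of cuspidal local systems}
Lusztig's cleanness theorem for the nilpotent cone was not used above, and now follows.

\begin{corollary}\label{cor:clean}
Let $\cE$ be an irreducible cuspidal local system on a nilpotent orbit $j:\cO\hookrightarrow\fg$. Then $j_!\cE[\dim\cO]\simeq\IC(\cE)\simeq j_\ast\cE[\dim\cO]$.
\end{corollary}
\begin{proof}
We may replace $G$ by its derived group. Let $i$ be the inclusion of $\overline\cO\smallsetminus\cO$. By Theorem \ref{thm:ext}, $\RHom_{\ug}(S,\IC(\cE))=0$ for every simple equivariant perverse sheaf $S$ supported there. The same then holds for the complex $S=i_\ast i^!\IC(\cE)$, which forces $i^!\IC(\cE)=0$. Applying this to $\cE^\vee$ and dualizing gives $i^\ast\IC(\cE)=0$.
\end{proof}

\section{The Steinberg Monad}\label{sec:monad}
It remains to describe each block in terms of a single parabolic subgroup. Fix $(L,\cE)$ and $P$, and abbreviate $\IND=\IND^G_{P,L}$ and $\RES=\RES^G_{P,L}$. In this section only, we use \cite[Theorem 9.2]{Lu1}, as does \cite{Gu2}. We need it in the following form; see also \cite[Lemma 2.1]{AMS} and its proof.
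\begin{enumerate}
\item[(W)] If $(L,\cE)$ is a cuspidal datum, then $N_G(L)$ fixes the isomorphism class of $\IC(\cE)$ and acts transitively on the parabolic subgroups with Levi factor $L$.
\end{enumerate}

\subsection{Cuspidal blocks}
Let $\bD(\ul)_{(\cE)}$ be the block of $\bD(\ul)$ generated by $\fK_{L,\cE}$. All its objects are cuspidal, because restriction is continuous.

\begin{lemma}\label{lem:cuspblock}
There is an equivalence $\bD(\ul)_{(\cE)}\simeq\bD(\uz(\fl))$. For $n\in N_G(L)$ with image $w\in W_{G,L}$, it carries the functor $n_\ast$ to $w_\ast$.
\end{lemma}
\begin{proof}
Regard $C=\IC(\cE)$ as an object of $\bD(\fl'/L')$. By Theorem \ref{thm:ext} and (N2), $\RHom(C,C)=\C$, and $C$ is orthogonal on both sides to every other simple equivariant perverse sheaf. Choose a point $e$ in the orbit carrying $\cE$. The bounded complex $e_!\C$ is then a direct sum of shifts of $C$ and an object orthogonal to $C$. At least one shift occurs, since $e^!C\neq0$. Now $e_!\C$ is compact because $e^!$ is continuous, so $C$ is compact.

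It follows that the functor $\Vect\to\bD(\fl'/L')$ defined by $C$ is fully faithful with a continuous right adjoint. Therefore the first of the two continuous functors
\[
\bD(\uz(\fl))\xrightarrow{\ -\boxtimes C\ }\bD(\uz(\fl)\times\fl'/L')\xleftarrow{\ \pi^!\ }\bD(\ul)
\]
is fully faithful. Here $\pi$ is induced by the isogeny $Z^\circ(L)\times L'\to L$. It is a gerbe for a finite group, so $\pi^!$ is fully faithful too.

By Lemma \ref{lem:forget}(2), $\fD_{\fz(\fl)}$ with its trivial equivariant structure generates $\bD(\uz(\fl))$. Both images are thus generated by $\fD_{\fz(\fl)}\boxtimes C$, and so they coincide. The last assertion holds because $n$ acts on $\uz(\fl)\times\fl'/L'$ factor by factor, and $n_\ast C\cong C$ by (W).
\end{proof}

\subsection{Proof of Theorem \ref{thm:monad}}
By (W), all the generators of $\bD(\ug)_{(L,\cE)}$ are isomorphic to $\IND\fK_{L,\cE}$. By adjunction, $\RES$ is conservative on this block. By Proposition \ref{prop:mackey} and (W), $\RES\IND\fK_{L,\cE}$ is an iterated extension of copies of $\fK_{L,\cE}$. We therefore have an adjunction
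\begin{equation}\label{eq:adj}
\IND:\bD(\ul)_{(\cE)}\rightleftarrows\bD(\ug)_{(L,\cE)}:\RES
\end{equation}
whose right adjoint is continuous and conservative. Such an adjunction is monadic, by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}. With Lemma \ref{lem:cuspblock}, this proves part (1) for $\ST=\RES\IND$.

For part (2), apply Proposition \ref{prop:mackey} with $Q=P$ and $M=L$, choosing representatives in $N_G(L)$ whenever possible. By the Bruhat decomposition, $W_{G,L}$ injects into $P\backslash G/P$. The nonzero pieces are indexed by its image, and Lemma \ref{lem:cuspblock} identifies them with the functors $w_\ast$. \qed

\subsection{Comparison of the blocks}
In \cite{Gu2}, $\bD(\ul)_{(\cE)}$ is defined as the direct image of the $\cE$-isotypic part of $\bD(\fz(\fl)\times\cO/L)$, where $\cO$ is the orbit carrying $\cE$. That part is generated by $\fD_{\fz(\fl)}\boxtimes\cE$, so by Corollary \ref{cor:clean} the definition agrees with ours. The blocks of $\bD(\ug)$ are then defined there by the condition in the next statement.

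\begin{proposition}\label{prop:same}
Let $\bD(\ug)_{(L)}$ be the subcategory generated by the objects $\IND K$ with $K\in\bD(\ul)$ cuspidal. Then $\bD(\ug)_{(L,\cE)}$ consists of those $X\in\bD(\ug)_{(L)}$ for which $\RES X\in\bD(\ul)_{(\cE)}$.
\end{proposition}
\begin{proof}
A cuspidal object of $\bD(\ul)$ is right orthogonal to everything induced from a proper Levi subgroup of $L$. By Theorem \ref{thm:decomp} for $L$, the cuspidal objects therefore form the subcategory $\bigoplus_\cF\bD(\ul)_{(\cF)}$, where $\cF$ runs over the irreducible cuspidal local systems for $L$. Using (W), we get $\bD(\ug)_{(L)}=\bigoplus_\cF\bD(\ug)_{(L,\cF)}$. By \eqref{eq:adj}, $\RES$ sends the summand indexed by $\cF$ conservatively into $\bD(\ul)_{(\cF)}$. So $\RES X\in\bD(\ul)_{(\cE)}$ exactly when the components of $X$ with $\cF\neq\cE$ vanish.
\end{proof}

\end{document}
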